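\documentclass[12pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\prk}{\operatorname{prk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\Sym}{\operatorname{Sym}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Recognition by a bounded number of element orders]{Finite simple groups are recognized by a bounded number of element orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega(G)$ be the set of element orders of a finite group $G$. Grechkoseeva, Staroletov and Vasil'ev recently finished the solution of the problem of recognizing a finite simple group $L$ from the equality $\omega(G)=\omega(L)$. We prove that this equality can be weakened to $X\subseteq\omega(G)\subseteq\omega(L)$, where $X$ depends only on $L$ and has absolutely bounded size. For alternating groups of large degree and classical groups of large dimension, three numbers suffice, while two never do. With one necessary exception, the same three numbers force $L$ to be a composition factor of $G$ even if we only know that $\omega(G)\subseteq\omega(\Aut L)$. This determines the main composition factor of a group isospectral to any almost simple group of large rank.
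\end{abstract}

\maketitle

\section{Introduction}

All groups below, apart from algebraic groups, are finite. The \emph{spectrum} of a group $G$ is the set
$$\omega(G)=\{|x| : x\in G\},$$
and two groups are \emph{isospectral} if their spectra coincide. We write $\mu(G)$ for the set of elements of $\omega(G)$ that are maximal under divisibility, and $\pi(G)$ for the set of primes in $\omega(G)$. Simple groups are named as in \cite{Atlas}, and $\Sym_n$ is the symmetric group.

The study of groups isospectral to simple groups goes back to the work of Shi in the 1980s; its history is told in \cite{Survey}. Alternating groups were settled by Gorshkov \cite{Gor}, and classical groups of large dimension by Vasil'ev \cite{Vas15} and Grechkoseeva and Vasil'ev \cite{GV15}. The last open cases were closed by Grechkoseeva, Staroletov and Vasil'ev. To quote their result, let $\mathcal E$ consist of the following groups:
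\begin{itemize}
\item $A_6$, $A_{10}$, $J_2$, ${}^3D_4(2)$, $L_3(3)$, $U_3(5)$, $U_5(2)$, $S_6(2)$, $O_8^+(2)$, $O_7(3)$, $O_8^+(3)$;
\item $U_3(q)$ with $q$ a Mersenne prime and $q^2-q+1$ a prime;
\item $S_4(q)$ with $q\notin\{3^3,3^5,3^7,\dots\}$, $S_8(q)$ with $q$ not a power of $7$, and $O_9(q)$.
\end{itemize}

\begin{theoremA}[{\cite[Theorem 1]{GSV}}]
If $L\notin\mathcal E$ is a nonabelian simple group and $\omega(G)=\omega(L)$, then $G$ is almost simple with socle isomorphic to $L$, and all such $G$ are known.
\end{theoremA}

The hypothesis asks $G$ to have every element order of $L$. For groups of large rank the known proofs use this heavily, since they compare large sets of primes no two of which divide the same element order. We ask how many element orders are really needed.

Call a subset $X$ of $\omega(L)$ a \emph{spectral base} of $L$ if every group $G$ satisfying
\begin{equation}\label{e:sandwich}
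X\subseteq\omega(G)\subseteq\omega(L)
\end{equation}
is isospectral to $L$. Let $b(L)$ be the least size of a spectral base. Clearly $b(L)\leq|\mu(L)|$, but $|\mu(L)|$ is unbounded as the rank or degree of $L$ grows. We say that $L$ is \emph{$n_0$-large} if it is an alternating group of degree at least $n_0$ or a simple classical group of dimension at least $n_0$.

\begin{theorem}\label{t:base}
There are absolute constants $c$ and $n_0$ such that, for every nonabelian simple group $L$,
\begin{enumerate}
\item $3\leq b(L)\leq c$;
\item $b(L)=3$ if $L$ is $n_0$-large.
\end{enumerate}
Consequently, every nonabelian simple group $L\notin\mathcal E$ has a set $X$ of at most $c$ element orders, and of three element orders if $L$ is $n_0$-large, such that each group $G$ satisfying \eqref{e:sandwich} is almost simple with socle isomorphic to $L$.
\end{theorem}

\begin{rem}
The equality $b(L)=3$ does not hold for all simple groups: we show in Lemma~\ref{l:s62} that $b(S_6(2))\geq4$. We do not know whether it fails only finitely often, and we have not computed $c$ or $n_0$.
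\end{rem}

\begin{rem}
A few element orders are known to carry much information when $G$ is assumed to be simple of Lie type. Primitive prime divisors are used to name such a group in \cite{BKPS}, and in odd characteristic the three largest element orders determine the characteristic \cite{KS}. On the other hand, the largest element orders need not separate simple groups, even of equal order \cite{LSY}. In Theorem~\ref{t:base}, nothing is assumed about the structure of $G$.
\end{rem}

Theorem~\ref{t:base} rests on the next result, in which the upper bound on $\omega(G)$ is weakened as well.

\begin{theorem}\label{t:main}
There is an absolute constant $n_0$ such that every $n_0$-large group $L$ has a three-element set $X\subseteq\omega(L)$ with the following properties. Suppose that
$$X\subseteq\omega(G)\subseteq\omega(\Aut L).$$
\begin{enumerate}
\item The group $G$ has an almost simple quotient with socle $S$, where either $S\simeq L$, or $\{S,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$ with $q$ odd.
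\item If $\omega(G)\subseteq\omega(L)$, then $S\simeq L$.
\end{enumerate}
\end{theorem}

For almost simple groups, recognition has been studied in particular families, such as symmetric groups (see \cite[Section 4]{Survey}) and groups with abelian Sylow $2$-subgroups \cite{GV26}. Theorem~\ref{t:main}(i) gives at once a statement covering all socles of large rank.

\begin{corollary}
Let $A$ be an almost simple group with $n_0$-large socle $L$. Every group isospectral to $A$ has an almost simple quotient with socle $S$, where $S\simeq L$ or $\{S,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$ with $q$ odd.
\end{corollary}

\begin{rem}
The exception in Theorem~\ref{t:main}(i) is necessary, because $\omega(O_{2n+1}(q))\subseteq\omega(S_{2n}(q))\subseteq\omega(SO_{2n+1}(q))$ for odd $q$ \cite{But10}. Nor can one claim in the corollary that there is only one nonabelian composition factor. Indeed, suppose that $30$ divides $(n,q-1)$ and $n-1$ is not a power of the characteristic. By \cite{But08}, all elements of $\mu(PGL_n(q))$ are multiples of $30$, so $PGL_n(q)\times A_5$ is isospectral to $PGL_n(q)$.
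\end{rem}

Let us deduce Theorem~\ref{t:base} from Theorem~\ref{t:main}. Let $L$ be $n_0$-large and let $G$ satisfy \eqref{e:sandwich}, with $X$ as in Theorem~\ref{t:main}. Then $L$ is a section of $G$, so $\omega(G)=\omega(L)$. Thus $b(L)\leq3$. All but finitely many of the remaining simple groups are of Lie type and of bounded rank, and for them $|\mu(L)|$ is bounded by Lemma~\ref{l:lie}(i).

If $b(L)\leq2$, then Lemma~\ref{l:two} shows that $|\mu(L)|\leq2$ and that $L$ is isospectral to a solvable group. The only nonabelian simple groups with the latter property are $L_3(3)$, $U_3(3)$ and $S_4(3)$ \cite[Theorem 3.3]{Survey}. For them $\mu(L)$ is $\{6,8,13\}$, $\{7,8,12\}$ and $\{5,9,12\}$, respectively, a contradiction. The last assertion of Theorem~\ref{t:base} now follows from Theorem~A, which is used nowhere else.

The proof of Theorem~\ref{t:main} starts with a variant of Vasil'ev's structure theorem \cite{Vas05}, which produces a composition factor $S$. When $L$ is classical, the main difficulty is to find the characteristic of $S$, since three element orders are too few for the method of \cite{Vas15}. We use a Diophantine argument instead. Two of the chosen orders agree, up to small factors, both with powers of the characteristic $p$ of $L$ and with powers of the characteristic of $S$. If the characteristics differ, this gives an exact identity, which forces $S$ to contain a $p$-element of too large order. When $L$ is alternating, groups of Lie type are avoided by counting. Normal subgroups are controlled by the Hall--Higman theorem, as is customary in this subject (cf.\ \cite{ZM, Gr15, Vas15}).

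\section{Preliminaries}

\subsection{Number-theoretical results}

We write $(a,b)$ and $[a,b]$ for the greatest common divisor and the least common multiple, and $(a)_r$ for the $r$-part of $a$. If $r$ is an odd prime not dividing $a$, then $e(r,a)$ is the multiplicative order of $a$ modulo $r$. For $j\geq3$, let $k_j(a)$ be the largest divisor of $a^j-1$ composed of odd primes $r$ with $e(r,a)=j$.

\begin{lemma}\label{l:elem}
Let $a\geq2$ and $i,j\geq1$ be integers.
\begin{enumerate}
\item If $j\geq7$, then $k_j(a)>a^{\varphi(j)/2}$, where $\varphi$ is Euler's function. In particular, $e(r,a)=j$ for some prime $r$.
\item If a prime $r$ divides $a^2-1$, then $(a^{2j}-1)_r=(a^2-1)_r(j)_r$.
\item For all choices of signs, $(a^i\pm1,a^j\pm1)\leq a^{(i,j)}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is a quantitative form of Zsigmondy's theorem \cite[Lemma 1.5]{Vas15}, and (ii) is standard. For (iii), observe that $a^{(i,j)}\equiv\pm1$ modulo the left-hand side.
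\end{proof}

\begin{lemma}\label{l:primes}
\begin{enumerate}
\item If $x\to\infty$ and $x^{2/3}\leq y\leq x/2$, then $(x-y,x]$ contains $(1+o(1))y/\log x$ primes.
\item If $M$ is a sufficiently large odd integer and $P$ is a set of at most $M^{0.95}$ primes, then $M$ is a sum of three distinct primes lying outside $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from Ingham's theorem \cite{Ing}. By Vinogradov's theorem \cite[Theorem 3.4]{Vau}, the number of representations of $M$ as a sum of three primes is at least a constant multiple of $M^2/\log^3M$. Only $O(M^{1.95})$ of them have a repeated summand or a summand in $P$.
\end{proof}

The next lemma is our tool for comparing characteristics.

\begin{lemma}\label{l:dioph}
Let $p\neq v$ be primes, $q$ a power of $p$, and $U,U'$ powers of $v$. Let $Q=q^i\pm1$ and $Q'=q^{i'}\pm1$ with $i>i'\geq1$, and let $F,F'$ be positive integers. Suppose that for some $D\geq1$ and $\theta>0$,
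\begin{enumerate}
\item each of $F/Q$ and $F'/Q'$ is a quotient of two positive integers not exceeding $D$;
\item each of $F/U$, $F'/U'$, $Q/q^i$, $Q'/q^{i'}$ differs from $1$ by at most $\theta$;
\item $10\,\theta D^2q^{i-i'}\leq1$.
\end{enumerate}
Then $q^{i-i'}$ divides $F'$.
\end{lemma}

\begin{proof}
Write $F/Q=x/y$ and $F'/Q'=x'/y'$ as in (i), and put
$$\rho=\frac{UF'Q}{U'FQ'q^{i-i'}}=\frac{U}{U'}\cdot\frac{x'y}{xy'q^{i-i'}}.$$
By (ii), both $\rho$ and $\rho^{-1}$ are at most $(1+\theta)^2/(1-\theta)^2\leq1+5\theta$, so both differ from $1$ by at most $5\theta$. One of $U/U'$ and $U'/U$ is an integer. Hence one of $\rho$ and $\rho^{-1}$ is a fraction with denominator at most $D^2q^{i-i'}$, and (iii) forces $\rho=1$. So $q^{i-i'}$ divides $UF'Q$, while $p$ does not divide $UQ$.
\end{proof}

\subsection{Element orders of simple groups of Lie type}

Let $L$ be one of $L_n^\varepsilon(q)$, $S_{2n}(q)$, $O_{2n+1}(q)$, $O_{2n}^\varepsilon(q)$, where $L_n^+=L_n$, $L_n^-=U_n$ and $q=p^f$ with $p$ prime. Following \cite{Vas15}, we put $\prk L=n$. In Lemmas \ref{l:blocks} and \ref{l:adj} we assume that $n\geq9$.

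A \emph{block} of $L$ of \emph{degree} $j\geq1$ is the number $q^j-\varepsilon^j$ if $L=L_n^\varepsilon(q)$, and either of the numbers $q^j\pm1$ otherwise. The \emph{sign} of the block $q^j-\epsilon$ is $\epsilon$. Degree and sign are regarded as part of the data. A family of blocks is \emph{admissible} for $L$ if its total degree is at most $n$, with one extra condition: if $L=O_{2n}^\varepsilon(q)$ and the total degree equals $n$, then the product of the signs must be $\varepsilon$.

\begin{lemma}\label{l:blocks}
\begin{enumerate}
\item Every element of $\omega(L)$ divides a number $p^a[B_1,\dots,B_k]$, where $p^a\leq2np$ and $B_1,\dots,B_k$ is an admissible family. Every element of $\omega(\Aut L)$ divides $8f$ times such a number. Moreover, $[B_1,\dots,B_k]\leq3q^n$.
\item If $B_1,\dots,B_k$ is admissible, then the largest divisor of $[B_1,\dots,B_k]$ coprime to $q^2-1$ lies in $\omega(L)$.
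\item If $B_1,\dots,B_k$ has total degree at most $n-3$, then $p[B_1,\dots,B_k]\in\omega(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions about $\omega(L)$ are weak forms of Buturlakin's description of the spectra \cite{But08, But10}. The first assertion of (i) also holds for $PGL_n^\varepsilon(q)$, and in the other types $|\Inndiag L:L|$ divides $4$. Since $|\Aut L:\Inndiag L|$ divides $2f$, the second assertion follows. Discarding repeated blocks, we get $[B_1,\dots,B_k]\leq q^n\prod_{j\geq1}(1+2^{-j})<3q^n$.
\end{proof}

The \emph{weight} $w_L(r)$ of a prime $r\neq p$ is the least degree of a block divisible by $r$; this is the function $\varphi(r,L)$ of \cite{Vas15} when $r$ is odd. It equals the order of $\varepsilon q$ in $\mathbb F_r^*$ if $L=L_n^\varepsilon(q)$, and the order of $q$ in $\mathbb F_r^*/\{\pm1\}$ otherwise. Thus $w_L(r)$ divides $r-1$, and it divides the degree of every block divisible by $r$.

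Call a block $B$ of degree $j\geq14$ \emph{primitive} unless $L$ is symplectic or orthogonal and $B=q^j-1$ with $j$ even. For a primitive block, put $e=2j$ if $B=q^j+1$, put $e=j/2$ if $L$ is unitary and $j\equiv2\pmod4$, and put $e=j$ in the other cases. By Lemma~\ref{l:elem}(i), there is a prime $r(B)$ with $e(r(B),p)=ef$. We fix one and call it the \emph{marker} of $B$. It divides $B$, has weight $j$ and exceeds $ef$. In particular, it does not divide $2pf(q^2-1)$.

\begin{lemma}\label{l:adj}
Let $r,s$ be primes not dividing $2pf$.
\begin{enumerate}
\item If $r\in\pi(\Aut L)$, then $w_L(r)\leq n$.
\item If $rs\in\omega(\Aut L)$, $w_L(r)>n/2$ and $w_L(s)\nmid w_L(r)$, then $w_L(r)+w_L(s)\leq n$.
\item Let $B,B'$ be primitive blocks of degrees $j,j'$, where $j>n/2$ and $j'\nmid j$. If the pair $B,B'$ is admissible, then $r(B)r(B')\in\omega(L)$. If it is not, then $r(B)r(B')\notin\omega(\Aut L)$.
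\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is clear from Lemma~\ref{l:blocks}(i). In (ii), $rs$ divides the least common multiple of an admissible family. A member $B_1$ divisible by $r$ has degree exactly $w_L(r)$, so $s$ divides another member $B_2$, and the inequality follows.

The first half of (iii) follows from Lemma~\ref{l:blocks}(ii). Suppose that $r(B)r(B')\in\omega(\Aut L)$. Then $j+j'\leq n$ by (ii). If $j+j'=n$, then the above family consists of $B_1$ and $B_2$, which have degrees $j$ and $j'$. They are $B$ and $B'$, because no odd prime divides both $q^i-1$ and $q^i+1$. So the pair $B,B'$ is admissible.
\end{proof}

Now let $S$ be any simple group of Lie type in characteristic $v$; the Tits group is counted as sporadic. Write $S=O^{v'}(\mathbf G_\sigma)$, where $\mathbf G$ is an adjoint simple algebraic group of rank $l$ and $\sigma$ is a Steinberg endomorphism. Let $u$ be the order of the field of $S$, or its square root if $S$ is a Suzuki or Ree group. We use the following standard facts (see \cite[Chapter 3]{Car} and \cite{Car78}).
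\begin{itemize}
\item $|\mathbf G_\sigma:S|\leq l+1$.
\item If $\mathbf T$ is a $\sigma$-stable torus of dimension $d$, then the abelian group $\mathbf T_\sigma$ is generated by $d$ elements, and $(u-1)^d\leq|\mathbf T_\sigma|\leq(u+1)^d$.
\item If $x\in S$ has semisimple part $x_s$ and unipotent part $x_u$, then $\mathbf C_x=C_{\mathbf G}(x_s)^\circ$ is a reductive subgroup of maximal rank containing $x_s$ and $x_u$. The index $|Z(\mathbf C_x):Z(\mathbf C_x)^\circ|$ and the number of $\mathbf G_\sigma$-classes of the subgroups $\mathbf C_x$ are bounded in terms of $l$.
\end{itemize}

\begin{lemma}\label{l:lie}
\begin{enumerate}
\item $|\mu(S)|$ is bounded in terms of $l$.
\item $S$ has an element of order at least $c_lu^l$, where $c_l>0$ depends only on $l$.
\item If $r\in\pi(S)\setminus\{2,v\}$ and $j=e(r,v)\geq7$, then $k_j(v)$ is a product of two coprime elements of $\omega(S)$, one of which may be $1$.
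\end{enumerate}
\end{lemma}

\begin{proof}
The order of $x\in S$ divides $|x_u|\exp(Z(\mathbf C_x)\cap S)$, which lies in $\omega(S)$. Both factors take a number of values bounded in terms of $l$. This proves (i).

The other items are read off from the known orders of semisimple elements; see \cite{But08, But10, But18} and the references in \cite{But18}. For (ii), take
\begin{itemize}
\item $(u^{m}-\tau^{m})/((u-\tau)(m,u-\tau))$ for $L_m^\tau(u)$, and $(u^l-\epsilon)/(4,u^l-\epsilon)$ with a suitable sign $\epsilon$ for the other classical groups;
\item $u^2-1$ for ${}^2B_2$ and ${}^2G_2$, $u^2-u+1$ for $G_2$, and $u^4-u^2+1$ for ${}^3D_4$, $F_4$, ${}^2F_4$;
\item $(u^6\pm u^3+1)/(3,u\mp1)$ for $E_6$ and ${}^2E_6$, $(u^7-1)/(2,u-1)$ for $E_7$, and the cyclotomic value $\Phi_{30}(u)$ for $E_8$.
\end{itemize}
For (iii), let $v^g$ be the order of the field and $e=e(r,v^g)$. Then $k_j(v)$ divides $k_e(v^g)$ if $e\geq3$, and it divides the odd part of $v^g-1$ or $v^g+1$ otherwise. The latter numbers are element orders of $S$, except that in Suzuki and Ree groups they may be split between two cyclic tori of coprime orders.
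\end{proof}

\subsection{The structure of groups with prescribed element orders}

The following lemma adapts the argument of \cite{Vas05}. In contrast to the main theorem of that paper, it has no hypothesis on the prime $2$.

\begin{lemma}\label{l:structure}
Let $\pi_1,\pi_2,\pi_3$ be disjoint nonempty subsets of $\pi(G)$ such that $rs\notin\omega(G)$ whenever $r$ and $s$ lie in different subsets. Then $G$ has normal subgroups $C<H$ such that $G/C$ is almost simple with socle $S=H/C$, and at least two of the sets $\pi_t$ contain no divisor of $|C|\cdot|G:H|$.
\end{lemma}

\begin{proof}
Fix a chief series of $G$. Say that a factor \emph{meets} $\pi_t$ if its order has a prime divisor in $\pi_t$. We first show that
\begin{equation}\label{e:three}
\text{no three distinct factors meet $\pi_1$, $\pi_2$, $\pi_3$, respectively.}
\end{equation}
Otherwise there are normal subgroups $K<M$, and primes $r,r',r''$ from three different sets, dividing $|K|$, $|M/K|$, $|G/M|$, respectively. Let $P$ be a Sylow $r$-subgroup of $K$. By the Frattini argument, $N_M(P)$ has a nontrivial Sylow $r'$-subgroup $P'$, and $N_G(P)\cap N_G(P')$ has an element $x$ of order $r''$. The solvable group $PP'\langle x\rangle$ involves three primes, and all its elements have prime power order. This is impossible by \cite[Theorem 1]{Hig}.

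By \eqref{e:three}, some factor meets two of the sets. Such a factor is nonabelian. It is also simple, since $T\times T$ has elements of order $rs$ for all distinct $r,s\in\pi(T)$.

Suppose that there are two such factors $S$ and $S'$, with $S'$ the lower one. The image of $G$ in $\Aut S\times\Aut S'$ contains $1\times S'$. As $\Out S$ and $\Out S'$ are solvable, the last term of the derived series of this image is $S\times S'$. This gives an element of a forbidden order. So exactly one factor $S=M/K$ meets two of the sets.

If two different sets were met by factors other than $S$, then these factors would be distinct and would not meet the third set, contrary to \eqref{e:three}. It remains to put $C=C_G(M/K)$ and $H=MC$.
\end{proof}

\begin{lemma}\label{l:hh}
Let $S=H/C$ be a nonabelian simple group and $s\in\pi(C)$. Let $r$ be a prime such that $r-1$ is not a power of $2$. Suppose that an element of $S$ of order $r$ normalizes, but does not centralize, a $v$-subgroup $U$ of $S$, where $v\neq r,s$ is a prime.
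\begin{enumerate}
\item If $r\neq s$, then $rs\in\omega(H)$.
\item If $r=s$, then either $s^2\in\omega(H)$, or $st\in\omega(H)$ for all $t\in\pi(S)\setminus\{s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $H$ by $N_H(P)/\Phi(P)$, where $P$ is a Sylow $s$-subgroup of $C$. So we may assume that $C$ has an elementary abelian Sylow $s$-subgroup $V$ that is normal in $H$. If $C_H(V)$ maps onto $S$, then $st\in\omega(H)$ for all $t\in\pi(S)\setminus\{s\}$. Hence we may assume that $C_H(V)\leq C$.

In (i), suppose that $rs\notin\omega(H)$. Then a Sylow $r$-subgroup $R$ of $H$ acts on $V$ without fixed points, so it is cyclic. Suppose that $R_0=R\cap C\neq1$. Then $N_H(R_0)$ maps onto $S$, and so does $C_H(R_0)$, because $\Aut R_0$ is abelian. An $r'$-automorphism of $R$ centralizing $R_0$ is trivial. By Burnside's theorem, $C_H(R_0)$ has a normal $r$-complement. This is absurd, as $r$ divides $|S|$.

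Thus in both cases $C/V$ is an $r'$-group. Lift the given element to an element $y\in H/V$ of order $r$. The preimage of $U$ in $H/V$ has a $y$-invariant Sylow $v$-subgroup $W$. The group $[W,y]$ has nontrivial image in $S$, so it acts nontrivially on $V$. Recall that $r$ is odd and is not a Fermat prime.

If $r=s$, then $y$ has minimal polynomial of degree $s$ on $V$ by the Hall--Higman theorem \cite[Theorem B]{HH}. So the coset $y$ contains an element of order $s^2$. If $r\neq s$, then $C_V(y)\neq1$ by the nonmodular version of that theorem \cite[(36.2)]{Asch}, so $rs\in\omega(H)$.
\end{proof}

The last two lemmas give the lower bounds for $b(L)$.

\begin{lemma}\label{l:two}
For any positive integers $a$ and $b$, there is a solvable group whose spectrum consists of the divisors of $a$ and the divisors of $b$.
\end{lemma}

\begin{proof}
Let $a_1$ be the product of those $(a)_r$ with $(a)_r\geq(b)_r$, and $b_1$ the product of those $(b)_r$ with $(b)_r>(a)_r$. Then $(a_1,b_1)=1$. Let $\zeta$ be a primitive complex $b_1$th root of unity. If $\zeta^i\neq1$, then $1-\zeta^i$ is invertible modulo $a_1$. So the element orders of $(\mathbb Z[\zeta]/a_1\mathbb Z[\zeta])\rtimes\langle\zeta\rangle$ are the divisors of $a_1$ and of $b_1$. Take the direct product of this group with a cyclic group of order $d=(a,b)$, and note that $[a_1,d]=a$ and $[b_1,d]=b$.
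\end{proof}

\begin{lemma}\label{l:s62}
$b(S_6(2))\geq4$.
\end{lemma}

\begin{proof}
We have $\mu(S_6(2))=\{7,8,9,10,12,15\}$ \cite{Atlas}. Every three of these numbers lie in one of the sets
$$\{7,9,10,12,15\},\ \{7,8,10,12,15\},\ \{8,9,10,12\},\ \{7,8,9,12\},\ \{8,9,12,15\}.$$
So it is enough to realize each of these sets as $\mu(G)$. For the first three, take $A_9$, $\Sym_8$ and $\Aut U_4(2)$.

For the fourth, take $\mathbb F_9^3\rtimes SU_3(3)$. Here $\mu(SU_3(3))=\{7,8,12\}$, and elements of orders $7$, $8$, $12$ have no eigenvalue $1$. Elements of order $6$ have Jordan form $J_2(-1)\oplus J_1(1)$, so their cosets consist of elements of order $6$. Regular unipotent elements give the order $9$.

For the fifth, let $T=\langle x\rangle\rtimes\langle y\rangle$, where $|x|=3$, $|y|=8$ and $y$ inverts $x$. Let $V_5$ be a faithful two-dimensional $\mathbb F_{25}T$-module on which $x$ has no fixed points and $y^4=-1$. Let $V_3$ be the $\mathbb F_3T$-module induced from the nontrivial character of $\langle y^4\rangle$. Take $(V_3\times V_5)\rtimes T$. Elements of $T$ of even order have $y^4$ as a power, so they act without fixed points and give the maximal orders $8$ and $12$. The elements $x^{\pm1}$ give $9$, and the identity gives $15$.
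\end{proof}

\section{Proof of Theorem \ref{t:main}: general considerations}\label{s:general}

In Sections \ref{s:general}--\ref{s:same}, $L$ is a classical group over a field of order $q=p^f$, and $n=\prk L$ is sufficiently large. Put $N=q^n$. All asymptotic estimates refer to $n\to\infty$ and are uniform in the other parameters, including $q$ and $G$. We call a positive number \emph{small} if it is at most $N^{o(1)}$. Thus $p$, $f$, $n$ and $q^{o(n)}$ are small, and so is a product of boundedly many small numbers.

Put $\lambda=n^{2/3}$ and $h=4\lambda$. Let $i_1=n-1$, and use Lemma~\ref{l:primes}(i) to choose primes
$$i_2\in[n-2\lambda,n-\lambda],\qquad i_3\in[n-4\lambda,n-3\lambda].$$
The numbers $i_1,i_2,i_3$ are pairwise coprime, and their differences lie between $\lambda-1$ and $h$. We choose blocks $Q_t$ of degree $i_t$ for $t=1,2,3$, and blocks $Q_t'$ of degree $n-i_t$ for $t=2,3$. In the linear and unitary cases there is only one choice. In the other cases we take
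$$Q_1=q^{n-1}+1,\qquad Q_2=q^{i_2}-1,\qquad Q_3=q^{i_3}+1,\qquad Q_t'=q^{n-i_t}+1.$$
All these blocks are primitive. Put $r_t=r(Q_t)$ and $s_t=r(Q_t')$. The pair $Q_t,Q_t'$ is admissible only for $t=3$ if $L=O_{2n}^+(q)$, only for $t=2$ if $L=O_{2n}^-(q)$, and for both values of $t$ otherwise.

Let $\pi_t$ be the set of prime divisors $r$ of $Q_t$ such that $r\nmid f$ and $w_L(r)>h$. Let $K_t$ be the $\pi_t$-part of $Q_t$. Then $r_t\in\pi_t$, and all primes in $\pi_t$ exceed $h$. We define $X=\{a_1,a_2,a_3\}$, where
$$a_1=\begin{cases}p(q^{n-1}+1)&\text{if $L=S_{2n}(q)$ and $q$ is odd},\\ K_1&\text{otherwise},\end{cases}$$
and, for $t=2,3$,
$$a_t=\begin{cases}K_ts_t&\text{if the pair $Q_t,Q_t'$ is admissible for $L$},\\ K_t&\text{otherwise}.\end{cases}$$
By Lemma~\ref{l:blocks}(ii) and \cite[Corollary 2]{But10}, we have $X\subseteq\omega(L)$.

\begin{lemma}\label{l:est}
\begin{enumerate}
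\item The integer $Q_t/K_t$ is small. In particular, $K_t\geq N^{1-o(1)}$.
\item If $a\in\omega(\Aut L)$, then $a\leq N^{1+o(1)}$ and $(a)_p\leq16nq^2$. If in addition $r_t$ divides $a$, then $a$ divides $Q_ty$ for some small integer $y$.
\item The sets $\pi_t$ are disjoint, and $rs\notin\omega(\Aut L)$ if $r$ and $s$ lie in different sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r$ be a prime divisor of $Q_t$ of weight $w\leq h$. Then $w$ divides $i_t$, and $(Q_t)_r\leq(q^{2w}-1)_r(i_t)_r$ by Lemma~\ref{l:elem}(ii). Together these primes contribute at most $n\prod q^{2w}$, where $w$ runs over the divisors of $i_t$ not exceeding $h$. This is small, because $i_t$ has $n^{o(1)}$ divisors.

The other prime divisors $r$ of $Q_t/K_t$ are odd and divide $f$. By the same lemma, $(Q_t)_r\leq(p^{r-1}-1)_r(fi_t)_r$. The sum of the distinct prime divisors of $f$ is at most $f$, so these primes contribute at most $p^ffn=qfn$.

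(ii) Apply Lemma~\ref{l:blocks}(i). If $r_t$ divides $a$, then $Q_t$ belongs to the corresponding family. The remaining blocks have total degree at most $h$, so their product is at most $q^{2h}$.

(iii) Weights of primes in $\pi_t$ divide $i_t$ and exceed $h$, so the sets are disjoint. We may assume that $r\in\pi_t$ with $t\geq2$. Then $w_L(r)=i_t\geq n-h$, while $w_L(s)$ exceeds $h$ and is coprime to $i_t$. Now Lemma~\ref{l:adj}(ii) applies.
\end{proof}

Let $G$ satisfy $X\subseteq\omega(G)\subseteq\omega(\Aut L)$. Take $C$, $H$ and $S=H/C$ from Lemma~\ref{l:structure}. There are two indices $t$ for which $K_t$ is coprime to $|C|\cdot|G:H|$. We fix two such indices and call them \emph{good}. Then
\begin{equation}\label{e:good}
K_t\in\omega(S)\quad\text{for both good indices } t.
\end{equation}

\begin{lemma}\label{l:islie}
$S$ is a group of Lie type.
\end{lemma}

\begin{proof}
Since $K_t\to\infty$, the group $S$ is not sporadic. Suppose that $S=A_m$. If neither number in \eqref{e:good} is a prime power, then each has a prime divisor not exceeding $m/2$. The product of these two odd primes lies in $\omega(S)$, contrary to Lemma~\ref{l:est}(iii). So one of the numbers is a prime power, whence $m\geq N^{1-o(1)}$. A product of two distinct primes from $(m/4,m/2]$ is then an element order of $S$ of size at least $N^{2-o(1)}$. This contradicts Lemma~\ref{l:est}(ii).
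\end{proof}

From now on, $v$, $u$, $l$ and $\mathbf G$ have the meaning given before Lemma~\ref{l:lie}, and the field of $S$ has order $v^g$.

\section{Proof of Theorem \ref{t:main}: the characteristic of $S$}

Fix an absolute constant $m_0\geq1000$ such that the interval $[m/100,m/50]$ contains at least $200$ primes whenever $m\geq m_0$.

\begin{lemma}\label{l:bounded}
$S$ is classical and $\prk S\geq m_0$.
\end{lemma}

\begin{proof}
Suppose not. Then $l$ is bounded by an absolute constant. Lemmas \ref{l:lie}(ii) and \ref{l:est}(ii) give
\begin{equation}\label{e:ul}
u^l\leq N^{1+o(1)}.
\end{equation}
Let $t<t'$ be the good indices.

Assume first that $v=p$. The $p'$-part of $|S|$ divides a product of numbers $p^{gj}-1$ with $j$ bounded. Since $r_t$ divides $|S|$ and $fi_t$ divides $2e(r_t,p)$, it follows that $fi_t$ divides $2gj$ for some bounded $j$. The same holds for $t'$. As $(i_t,i_{t'})=1$, we see that $g$ is at least a constant multiple of $fn^2$. This contradicts \eqref{e:ul}.

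So $v\neq p$. Take $x\in S$ of order $K_t$ and put $\mathbf T=Z(\mathbf C_x)^\circ$. All prime divisors of $K_t$ exceed $h$, which is larger than $|Z(\mathbf C_x):\mathbf T|$ and $\dim\mathbf G$. Hence $x_s\in\mathbf T_\sigma$ and $|x_u|\leq v$. If $x_u=1$, put $F_t=|\mathbf T_\sigma|$. If $x_u\neq1$, then $v>3$, so $u$ is a power of $v$, and $\dim\mathbf T<l$. In this case put $F_t=u|\mathbf T_\sigma|$.

In both cases $K_t$ divides $F_t$, and $(u-1)^j\leq F_t\leq(u+1)^j$ for some $j\leq l$. Thus $u^j\geq N^{1-o(1)}$. Comparing this with \eqref{e:ul}, we find that $u=N^{1/l+o(1)}$ and $j=l$. Therefore $F_t/K_t$ is a small integer and $F_t=u^l(1+O(1/u))$. Note that $u^l$ is a power of $v$, since $l$ is even for Suzuki and Ree groups. Define $F_{t'}$ in the same way.

By Lemma~\ref{l:est}(i), we can apply Lemma~\ref{l:dioph} to $Q_t,Q_{t'},F_t,F_{t'}$ with $U=U'=u^l$, a small $D$ and $\theta=N^{-1/(2l)}$. It shows that $(F_{t'})_p\geq q^{\lambda-1}$. On the other hand, $(F_{t'})_p$ is the order of an abelian $p$-subgroup of $\mathbf G_\sigma$ with at most $l$ generators. Its exponent is at most $(l+1)\cdot16nq^2$ by Lemma~\ref{l:est}(ii). Hence $(F_{t'})_p\leq q^{O(\log n)}$, a contradiction.
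\end{proof}

Put $m=\prk S$. Let $\tau=-$ if $S$ is unitary and $\tau=+$ otherwise. Then $u^j-\tau$ is a block of $S$ for every odd $j$.

\begin{lemma}\label{l:char}
We have $v=p$. Moreover, $q=u^\kappa$ for some integer $\kappa$, and $m\geq\kappa i_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:blocks}(iii), a block of $S$ of degree $m-3$ lies in $\omega(S)$. So $u^{m-3}\leq N^{1+o(1)}$. By \eqref{e:good} and Lemma~\ref{l:blocks}(i), we also have $N^{1-o(1)}\leq6mu^{m+1}$. Since $m\geq1000$, these inequalities yield
\begin{equation}\label{e:um}
m\leq2\log_2N,\qquad u\leq N^{0.002},\qquad N^{0.99}\leq u^m\leq N^{1.01}.
\end{equation}
In particular, $m$ is small.

Let $t$ be good. We claim that $r_t\neq v$ and $w_S(r_t)>0.97m$. Suppose not, and take $200$ primes $j$ in $[m/100,m/50]$. For each of them, Lemma~\ref{l:blocks}(iii) gives $[r_t,u^j-\tau]\in\omega(S)$. So $u^j-\tau$ divides $Q_ty_j$ for a small $y_j$, by Lemma~\ref{l:est}(ii). The numbers $(u^j-\tau)/(u-\tau)$ are pairwise coprime, and each is at least $u^{j-2}\geq u^{0.008m}$. Their product divides $Q_t\prod_jy_j$. Hence $u^{1.6m}\leq N^{1+o(1)}$, contrary to \eqref{e:um}. This proves the claim.

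Put $w_t=w_S(r_t)$. By Lemma~\ref{l:blocks}(i), $r_t$ divides a block $F_t=u^{w_t}\pm1$ of $S$ that is admissible on its own. Write $F_t=d_tF_t^*$, where $F_t^*$ is the largest divisor of $F_t$ coprime to $u^2-1$. By Lemma~\ref{l:elem}(ii), $d_t$ divides $(u^2-1)w_t$. By Lemma~\ref{l:blocks}(ii), $F_t^*\in\omega(S)$. Since $r_t$ divides $F_t^*$, we have $F_t^*z=Q_ty$ for some integers $y$ and $z$, with $y$ small. Using \eqref{e:um} and $Q_t\leq N$, we obtain
\begin{equation}\label{e:FQ}
\frac{F_t}{Q_t}=\frac{d_ty}{z},\qquad d_ty\leq N^{0.005},\qquad F_t\geq N^{0.96},\qquad z\leq N^{0.045}.
\end{equation}

Suppose that $v\neq p$, and let $t<t'$ be the good indices. Lemma~\ref{l:dioph} applies with $U=u^{w_t}$, $U'=u^{w_{t'}}$, $D=N^{0.05}$ and $\theta=N^{-0.96}$. So $(F_{t'})_p\geq q^{\lambda-1}$. However, $F_{t'}$ divides $F_{t'}^*(u^2-1)w_{t'}$, and both $F_{t'}^*$ and $u^2-1$ lie in $\omega(S)$. Thus $(F_{t'})_p\leq(16nq^2)^2m\leq q^{O(\log n)}$, a contradiction.

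So $v=p$. By \eqref{e:FQ}, we have $(F_t,Q_t)\geq Q_t/z\geq N^{0.9}$. If $gw_t\neq fi_t$, then Lemma~\ref{l:elem}(iii) and \eqref{e:um} give $(F_t,Q_t)\leq N^{0.505}+1$, which is impossible. Hence $gw_t=fi_t$ for both good $t$. The two numbers $i_t$ are coprime, so $\kappa=f/g$ is an integer. Finally, $m\geq w_t=\kappa i_t$, and one of the good indices is $1$ or $2$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: Case $v=p$}\label{s:same}

We now identify $S$, keeping the notation of the two preceding sections.

\begin{lemma}\label{l:field}
We have $u=q$ and $i_2\leq m\leq n+4$. If $L=L_n^\varepsilon(q)$, then $S=L_m^\varepsilon(q)$.
\end{lemma}

\begin{proof}
Let $j$ be the largest integer with $j\leq m-3$ and $j\equiv1\pmod{2\kappa}$. Then
$$j\geq m-2-2\kappa\geq\kappa(i_2-2)-2>\kappa.$$
The marker $r$ of the block $u^j-\tau$ of $S$ lies in $\pi(S)$, and $r>gj>f$. The order of $u$ in $\mathbb F_r^*/\{\pm1\}$ is $j$. Since $(j,\kappa)=1$, the same is true of $q=u^\kappa$. Thus $w_L(r)\geq j$, and $j\leq n$ by Lemma~\ref{l:adj}(i). It follows that $\kappa=1$ and $m\leq j+4\leq n+4$.

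Suppose that $L=L_n^\varepsilon(q)$ and $S\neq L_m^\varepsilon(q)$. Then $q^j+\varepsilon$ is a block of $S$. Its marker lies in $\pi(S)$ and has weight $2j>n$ with respect to $L$, which is impossible.
\end{proof}

In particular, for odd $j$ the number $q^j-\tau$ is a block of both $S$ and $L$.

\begin{lemma}\label{l:kernel}
If $s\in\pi(C)$, $s\nmid2pf$ and $w_L(s)>1$, then $w_L(s)\leq n-m+5$.
\end{lemma}

\begin{proof}
The interval $[m-5,m-2]$ contains two coprime odd integers. Let $j$ be one of them that is not divisible by $w_L(s)$, and let $r$ be the marker of $q^j-\tau$. Then $w_L(r)=j$, so $r\neq s$. As $j$ divides $r-1$, the number $r-1$ is not a power of $2$.

Since $j\leq m-2$, the prime $r$ divides the order of the stabilizer $P$ in $S$ of a singular $1$-space of the natural module (any $1$-space, if $S$ is linear). An element of $P$ of order $r$ does not centralize $O_p(P)$, by \cite[Theorem 2.6.5(e)]{GLS}. So $rs\in\omega(G)$ by Lemma~\ref{l:hh}(i). Now Lemma~\ref{l:adj}(ii) gives $j+w_L(s)\leq n$.
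\end{proof}

\begin{lemma}\label{l:ident}
Either $S\simeq L$, or $q$ is odd and $\{S,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$.
\end{lemma}

\begin{proof}
All prime divisors of $|\Out S|$ divide $2f(q^2-1)$. So none of the markers $r_t$, $s_t$ divides $|G:H|$. Since $n-m+5\leq2\lambda+5<i_3$, Lemma~\ref{l:kernel} shows that no $r_t$ divides $|C|$. Hence $r_1,r_2,r_3\in\pi(S)$.

Suppose that $L$ is symplectic or orthogonal, while $S$ is linear or unitary. Then $w_S(r_3)=2i_3$ or $w_S(r_2)=2i_2$. Both numbers exceed $m$, which is impossible. Together with Lemma~\ref{l:field}, this shows that $S$ and $L$ have the same blocks and weights. From $r_1\in\pi(S)$ we get $m\geq n-1$. By Lemma~\ref{l:kernel} again, $s_2$ and $s_3$ do not divide $|C|$.

Let $t\in\{2,3\}$. If the pair $Q_t,Q_t'$ is admissible for $L$, then $r_ts_t$ divides $a_t$, and so $r_ts_t\in\omega(S)$. By Lemma~\ref{l:adj}(iii), the pair is then admissible for $S$. The converse holds by the same lemma, because $\omega(S)\subseteq\omega(\Aut L)$. At least one of the two pairs is admissible for $L$, so $m\geq n$.

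Suppose that $m>n$. Take a primitive block $B'$ of degree $n+1-i_2$. There is a block $B$ of degree $i_2$ such that the pair $B,B'$ is admissible for $S$; in the orthogonal case both signs of $B$ are available. Then $r(B)r(B')\in\omega(S)\setminus\omega(\Aut L)$ by Lemma~\ref{l:adj}(iii), a contradiction.

Thus $m=n$, which finishes the linear and unitary cases. In the other cases, the set of those $t$ for which $Q_t,Q_t'$ is admissible separates $O_{2n}^+(q)$, $O_{2n}^-(q)$ and $\{S_{2n}(q),O_{2n+1}(q)\}$ from one another. Finally, $S_{2n}(q)\simeq O_{2n+1}(q)$ for even $q$.
\end{proof}

\begin{lemma}\label{l:twin}
If $\omega(G)\subseteq\omega(L)$, then $S\simeq L$.
\end{lemma}

\begin{proof}
Suppose not. Then $q$ is odd, and by \cite{But10},
\begin{equation}\label{e:twin}
p(q^{n-1}+1)\in\omega(S_{2n}(q))\setminus\omega(O_{2n+1}(q)),\qquad q^n+1\in\omega(SO_{2n+1}(q))\setminus\omega(S_{2n}(q)).
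\end{equation}
So $L=S_{2n}(q)$ and $S=O_{2n+1}(q)$. Grechkoseeva proved that if $H/C\simeq O_{2n+1}(q)$, with $n\geq3$, $q$ odd and $C\neq1$, then $\omega(H)\not\subseteq\omega(S_{2n}(q))$ \cite[Proposition 1.3]{Gr15}. Hence $C=1$, and
$$S\leq G\leq\Aut S=SO_{2n+1}(q)\rtimes\langle\phi\rangle,$$
where $\phi$ raises matrix entries to the $p$th power.

Let $x\in G$ have order $a_1=p(q^{n-1}+1)$, say $x\in SO_{2n+1}(q)\phi^j$. Let $y$ be a power of $x$ of order $r_1$. Then $y\in S$. The eigenvalues of $y$ other than $1$ are the powers $\zeta^{q^i}$ of a single element $\zeta$ of order $r_1$. Since $x$ centralizes $y$, this set is invariant under raising to the power $p^j$. So $p^j\equiv p^{fi}\pmod{r_1}$ for some $i$. As $e(r_1,p)=2f(n-1)$, we conclude that $f$ divides $j$, that is, $x\in SO_{2n+1}(q)$.

By \eqref{e:twin}, $x\notin S$. Therefore $G$ contains $SO_{2n+1}(q)$, which contradicts the second half of \eqref{e:twin}.
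\end{proof}

\section{Proof of Theorem \ref{t:main}: alternating groups}

Let $L=A_n$ with $n$ sufficiently large, so that $\Aut L=\Sym_n$. For a positive integer $a$, let $\ell(a)$ be the sum of the numbers $(a)_r$ over the prime divisors $r$ of $a$. Then $a\in\omega(\Sym_n)$ if and only if $\ell(a)\leq n$. For odd $a$, the same criterion holds for $A_n$.

Call two distinct primes in $(n/6,n]$ \emph{linked} if they both divide the order of some simple group $S$ of Lie type with $\omega(S)\subseteq\omega(\Sym_n)$.

\begin{lemma}\label{l:linked}
There are at most $n^{5/3+o(1)}$ linked pairs.
\end{lemma}

\begin{proof}
The characteristic $v$ of such a group $S$ is at most $n$. Let $P_v$ be the set of primes in $(n/6,n]$ that divide the order of at least one such $S$ of characteristic $v$. It is enough to show that $|P_v|\leq n^{1/3+o(1)}$ for each $v$.

Since $\prod_{j\leq6}(v^j-1)\leq n^{21}$, only boundedly many $r\in P_v$ satisfy $r=v$ or $e(r,v)\leq6$. Let $r\in P_v$ with $j=e(r,v)\geq7$. By Lemma~\ref{l:lie}(iii), we have $\ell(k_j(v))\leq2n$, and every prime power dividing $k_j(v)$ is at most $n$. In particular, at most $12$ elements of $P_v$ give the same $j$.

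Let $k_j(v)$ have $\nu$ distinct prime divisors. They are all congruent to $1$ modulo $j$, so $j\nu^2/2\leq2n$. By Lemma~\ref{l:elem}(i),
$$2^{\varphi(j)/2}<k_j(v)\leq n^\nu\leq n^{2\sqrt{n/j}}.$$
Since $\varphi(j)\geq j^{1-o(1)}$, this gives $j\leq n^{1/3+o(1)}$, and the lemma follows.
\end{proof}

In this section, put $h=n^{0.9}$. By Lemma~\ref{l:primes}(i), each of the intervals $I=(n-h,n]$ and $J=(n/5-h,n/5]$ contains $n^{0.9-o(1)}$ primes. So there are $n^{2.7-o(1)}$ triples of primes in $I\times I\times J$. By Lemma~\ref{l:linked}, at most $hn^{5/3+o(1)}<n^{2.6}$ of them contain a linked pair. There are $O(\log n)$ Fermat primes up to $n$. Hence we can choose distinct primes $r_1,r_2\in I$ and $r_3\in J$ such that no two of them are linked and $r_3$ is not a Fermat prime.

Next we extend $\{r_3\}$ to a set $\pi_3$ of primes with sum $n$, which lie in $(h,0.41n]$ and are not Fermat primes. If $n-r_3$ is even, add one non-Fermat prime of size $(0.4+o(1))n$. If it is odd, add two more non-Fermat primes from $J$. In both cases, what remains of $n$ is an odd number of size $(0.4+o(1))n$. By Lemma~\ref{l:primes}(ii), it is a sum of three further primes of the required kind.

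Let $a_3$ be the product of the primes in $\pi_3$, and put $X=\{r_1,r_2,a_3\}$. Since $\ell(a_3)=n$, we have $X\subseteq\omega(L)$.

\begin{lemma}\label{l:alt}
If $X\subseteq\omega(G)\subseteq\omega(\Sym_n)$, then $G$ has an almost simple quotient with socle $A_n$.
\end{lemma}

\begin{proof}
Two primes from different sets among $\{r_1\}$, $\{r_2\}$, $\pi_3$ have sum greater than $n$. So Lemma~\ref{l:structure} applies and provides $C$, $H$ and $S=H/C$. At least two of $r_1,r_2,r_3$ divide $|S|$. Thus $S$ is neither sporadic nor of Lie type, and $S=A_m$ for some $m$. Some $r\in\{r_1,r_2\}$ divides $|S|$, so $m>n-h$.

Suppose that a prime $s\in\pi_3$ divides $|C|$. Since $2s\leq m$, the group $S$ contains the group $U$ of even products of the transpositions $(1,2),(3,4),\dots,(2s-1,2s)$. The element $(1,3,\dots,2s-1)(2,4,\dots,2s)$ of order $s$ normalizes $U$ and does not centralize it. By Lemma~\ref{l:hh}(ii), either $s^2$ or $rs$ lies in $\omega(G)$. This is impossible, because $s^2>n$ and $r+s>n$.

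So $a_3$ is coprime to $|C|$, and also to $|G:H|\leq2$. Hence $a_3\in\omega(A_m)$ and $m\geq\ell(a_3)=n$. By Lemma~\ref{l:primes}(ii), applied to $n+1$ or to $n-2$, the number $n+1$ is a sum of distinct odd primes. Their product lies in $\omega(A_{n+1})\setminus\omega(\Sym_n)$. Therefore $m=n$.
\end{proof}

Theorem~\ref{t:main} now follows. For classical groups, item (i) is Lemma~\ref{l:ident} and item (ii) is Lemma~\ref{l:twin}. For alternating groups, both items are contained in Lemma~\ref{l:alt}.

\end{document}
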